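\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\oN}{\overline{N}}

\title{Non-attractive zero-range processes with arbitrary rates:\\
existence, uniqueness, invariant measures\\ and speed of propagation}
\author{Claude}
\date{Autonomous unpublished manuscript}

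\begin{document}
\maketitle

\begin{abstract}
This paper constructs the zero-range process on $\Z^d$, $d\geq1$, with finite-range jumps and an arbitrary rate function. Earlier constructions need the rate function to be Lipschitz or nondecreasing. We assume neither, and we let the rate depend on neighboring sites as well. We adapt the bin count domination that Bielecki, Jakubowski, Kirchner and Niew\k{e}g{\l}owski developed for loglinear Hawkes processes, and combine it with a growth lemma and a multiscale percolation argument. This shows that on short time intervals the system breaks up into finite islands. For every initial configuration that lies below an i.i.d.\ field of finite mean, it follows that the finite systems converge and that the limit is the only solution in a natural growth class. The limit is a Markov process on an invariant state space, and the usual product measures of finite density are stationary. Finally, for bounded initial configurations we obtain stretched exponential bounds on the number of jumps and on the spread of information, and both Kolmogorov equations for all times. An example shows that without attractiveness uniqueness can fail even at density zero.
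\end{abstract}

\noindent\emph{MSC:} Primary 60K35; secondary 60G55, 82C22.\\
\emph{Keywords:} zero-range process, superlinear rates, non-attractive dynamics, pathwise uniqueness, percolation.

\section{Introduction}\label{sec:intro}
A zero-range process describes indistinguishable particles that hop on a lattice. A site holding $k$ particles sends one of them away at rate $g(k)$, and the displacement has a fixed law $p$. The model goes back to \cite{spitzer}. With finitely many particles it is a Markov chain, whatever $g$ is. With infinitely many, this description need not define a process, because particles or information may arrive from infinity in finite time.

Let $\Omega:=\N_0^{\Z^d}$, with the pointwise order. For $\eta\in\Omega$ with $\eta(x)\geq1$, let $\eta^{x,y}$ be obtained by moving one particle from $x$ to $y$. We study the dynamics with formal generator
\begin{equation}\label{eq:generator}
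\cL f(\eta)=\sum_{x\in\Z^d}\sum_{z\in\Z^d}g_x(\eta)\,p(z)\bigl(f(\eta^{x,x+z})-f(\eta)\bigr).
\end{equation}
The \emph{zero-range process} is the case $g_x(\eta)=g(\eta(x))$ with $g(0)=0$. It is \emph{attractive} if $g$ is nondecreasing. A configuration is \emph{finite} if it has finitely many particles, and a function on $\Omega$ is \emph{local} if it depends on finitely many coordinates. For functions on $\Z^d$ we write $u(\Gamma):=\sum_{x\in\Gamma}u(x)$ and $\langle f,u\rangle:=\sum_xf(x)u(x)$.

The classical constructions in \cite{liggett} and \cite{andjel} assume $\sup_k|g(k+1)-g(k)|<\infty$. Under this Lipschitz condition monotonicity is not needed; see \cite[Section 7]{sethuraman}. Work on faster growth relies on attractiveness. Stochastic bounds are derived in \cite{balazs}. In \cite{brss}, the totally asymmetric process on $\Z$ is constructed for nondecreasing rates of at most exponential growth. In \cite{aaj}, nondecreasing rates of very fast growth are treated when both the dynamics and the initial law are translation invariant, and for nearest-neighbor jumps on $\Z$; a second method there allows more general jumps and slower growth. As far as we know, the construction problem has remained open for rates that are neither Lipschitz nor monotone. The present paper solves it in every dimension, for finite-range $p$ and with no condition on $g$ at all. In \cite[Section 2.4]{brss} the authors also ask for estimates that hold for all times, since their backward equation is proved only up to a time depending on the initial state. We obtain such estimates for bounded initial configurations. We do not treat jumps of unbounded range, or jump directions that depend on the configuration.

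Section~\ref{sec:motivation} explains the difficulty and the origin of the method. Section~\ref{sec:definition} defines the process as the solution of a pathwise equation. Section~\ref{sec:domination} bounds the number of jumps. Section~\ref{sec:uniqueness} contains the main results on existence, uniqueness and the Markov property. Section~\ref{sec:invariant} treats invariant measures, and Section~\ref{sec:moments} gives the quantitative bounds. The proofs are deferred to Section~\ref{sec:proofs}.

\section{Motivation}\label{sec:motivation}
Non-monotone rates are common in the physics literature on zero-range processes, see \cite{evans}, and so are rates that depend on neighboring sites, see \cite{ehm}. Mathematically, they pose a problem that does not occur in the attractive case. There, the finite systems increase with the initial configuration, so they have a limit, and the task is to prove that it is finite. Without attractiveness, a bound on the number of jumps yields only subsequential limits. One more particle far away may set off a chain of fast jumps that reaches the origin at once, even though no site ever jumps twice (Example~\ref{ex:nonunique}). We therefore have to show that such chains cannot form at any time.

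Our starting point is the work \cite{bjkn} on Hawkes processes with an exponential rate function. Its key idea is that self-inhibition makes the size of the rate function irrelevant. Each event lowers the argument of the rate function, so the number of events in a time bin is bounded by a linear function of the excitation received, plus a term that comes from events at a bounded rate; see \cite[Theorems 3--5]{bjkn}. The comparison behind this is a monotonicity lemma for counts, \cite[Lemma 2]{bjkn}.

The departures from a site $x$ of a zero-range process form a point process of the same kind. Its intensity is
\[
g\bigl(\eta(x)+\text{arrivals at $x$ so far}-\text{departures from $x$ so far}\bigr).
\]
Each departure inhibits its own site by one unit and excites another site by one unit. Lemmas~\ref{lem:monotone} and~\ref{lem:bin} below are the counterparts of the two tools of \cite{bjkn}. However, stability in \cite{bjkn} requires the linear bound to have gain less than one, and here conservation of particles makes the gain exactly one.

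We recover a contraction from the geometry. In each bin, the sites that make fast jumps end up crowded, so they have small density, and a random walk leaves a set of small density quickly. This is a discrete version of the growth lemma of Landis \cite{landis}. It bounds the number of jumps near a site in terms of averages of independent variables. A renormalization argument that we borrow from Gou\'er\'e \cite{gouere} then shows that the sites where the bound fails do not percolate. After that, the island construction of Harris \cite{harris} applies.

\section{Definition and representation}\label{sec:definition}
The following assumption is in force throughout.

\begin{assumption}\label{ass}
(i) The support $\Sigma$ of the probability $p$ on $\Z^d$ is finite, does not contain $0$, and spans $\R^d$.\\
(ii) There is $R_0<\infty$ such that $g_x(\eta)$ depends only on the values $\eta(y)$ with $|y-x|\leq R_0$.\\
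(iii) There is a nondecreasing $G:\Z\to[0,\infty)$, with $G(k)=0$ for $k\leq0$, such that $0\leq g_x(\eta)\leq G(\eta(x))$ for all $x$ and $\eta$.
\end{assumption}

\begin{example}
(i) Every zero-range process satisfies (ii) and (iii), with $G(k):=\max_{j\leq k}g(j)$. The spanning condition is no restriction here: if it fails, the system splits into independent copies of one in lower dimension.\\
(ii) We may multiply $g(\eta(x))$ by bounded site-dependent constants, and by any bounded nonnegative function of the occupation numbers near $x$.
\end{example}

The process is driven by the following independent objects, which we call the \emph{noise}. Each site $x$ has a Poisson random measure $\cN_x$ of intensity $1$ on $(0,\infty)^2$, whose points $(t,\theta)$ have a \emph{time} $t$ and a \emph{mark} $\theta$. It also has a stack $\xi_x=(\xi_{x,k})_{k\geq1}$ of i.i.d.\ displacements with law $p$, as in \cite{df,rs}. We discard the null event that two points have the same time. The $k$-th particle to leave $x$ goes to $x+\xi_{x,k}$. For $u:\Z^d\to\N_0$ put
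\[
I[u](x):=\sum_y\#\{k\leq u(y):y+\xi_{y,k}=x\},\qquad \eta[u]:=\eta+I[u]-u.
\]
Thus $\eta[u]$ is the configuration after each site $y$ has sent away $u(y)$ particles. Note that $I[u]$ is nondecreasing in $u$.

\begin{definition}[Solutions and subsolutions]
A \emph{counting family} $N$ consists of right-continuous nondecreasing functions $t\mapsto N_t(x)\in\N_0$, $x\in\Z^d$, with unit jumps and $N_0=0$. It is a \emph{solution with initial condition $\eta$} if $\eta_t:=\eta[N_t]\in\Omega$ for all $t$ and, for all $x$ and $t$,
\begin{equation}\label{eq:solution}
N(x)\text{ jumps at }t\iff\cN_x\text{ has a point }(t,\theta)\text{ with }\theta\leq g_x(\eta[N_{t-}]).
\end{equation}
For $\zeta\in\Omega$, it is a \emph{$\zeta$-subsolution} if, for all $x$ and $t$,
\begin{equation}\label{eq:sub}
N(x)\text{ jumps at }t\implies\cN_x\text{ has a point }(t,\theta)\text{ with }\theta\leq G(\zeta[N_{t-}](x)).
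\end{equation}
\end{definition}

A $\zeta$-subsolution satisfies $\zeta[N_t]\geq0$. Every solution with initial condition $\eta\leq\zeta$ is a $\zeta$-subsolution. For finite $\eta$, solving \eqref{eq:solution} jump by jump gives the \emph{finite solution} $N^\eta$. Almost surely it makes finitely many jumps in total in bounded time, and $\eta[N^\eta_t]$ is the Markov chain with generator \eqref{eq:generator}. We say that $N^k$ \emph{converges locally} to $N$ if, for each $x$ and $T$, we have $N^k(x)=N(x)$ on $[0,T]$ for all large $k$.

We measure distances so that a $p$-walk needs about $r^2$ steps to travel a distance $r$. Let $v:=\sum_zzp(z)$. If $v=0$, put $\|x\|:=|x|$ and $D:=d$. If $v\neq0$, decompose $x=x_\parallel+x_\perp$ along and orthogonally to $v$, and put
\[
\|x\|:=\max\{|x_\parallel|^{1/2},|x_\perp|\},\qquad D:=d+1.
\]
In both cases $\|x-y\|$ is a metric. Its balls $Q(x,r):=\{y\in\Z^d:\|y-x\|\leq r\}$ have cardinality comparable to $r^D$ for $r\geq1/2$. Taking a maximal $r$-separated subset shows that
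\begin{equation}\label{eq:cover}
Q(x,s)\text{ is covered by at most }C_1(s/r)^D\text{ balls of radius $r$ centered in it},\quad1\leq r\leq s,
\end{equation}
where $C_1$ depends only on $p$. We fix $R\geq1$ such that $\|y\|\leq R$ whenever $|y|\leq R_0+\max_{z\in\Sigma}|z|$. Then $g_x(\eta[u])$ and $\eta[u](x)$ depend on $\eta$ and $u$ only through $Q(x,R)$. We use radii from the set $\cR:=\{1,4,16,\dots\}$.

\begin{definition}[Tempered solution]
A solution is \emph{tempered} if $\limsup_{s\to\infty}s^{-D-2}N_t(Q(0,s))<\infty$ for every $t$.
\end{definition}

This allows the average number of jumps per site to grow like $s^2$ at distance $s$. For example, a random solution with $\sup_x\E N_t(x)<\infty$ for all $t$ is a.s.\ tempered, by Markov's inequality and the Borel--Cantelli lemma along $\cR$.

\section{Bin count domination}\label{sec:domination}
We call a solution for the rates $g_x(\eta)=G(\eta(x))$ a \emph{$G$-solution}. Although our dynamics does not preserve the order of configurations, its counts can be compared with those of a $G$-solution.

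\begin{lemma}[Monotonicity]\label{lem:monotone}
Let $N'$ be a $G$-solution with initial condition $\zeta$, and let $t_0\geq0$. Let $N$ be a counting family with $N_{t_0}\leq N'_{t_0}$ that satisfies \eqref{eq:sub} for $t>t_0$ and makes finitely many jumps in total in each $(t_0,t]$. Then $N_t\leq N'_t$ for all $t\geq t_0$.
\end{lemma}

Next, fix a level $K\in\N$ and cut time into bins $((n-1)\Delta,n\Delta]$ of length $\Delta:=1/(1+\lceil G(K)\rceil)$. The variables
\[
B_n(x):=\cN_x\bigl(((n-1)\Delta,n\Delta]\times(0,G(K)]\bigr)
\]
are Poisson with mean at most $1$, however large $G(K)$ is.

\begin{lemma}[Bin count bound]\label{lem:bin}
Let $N$ be a $\zeta$-subsolution, and put $u:=N_{(n-1)\Delta}$, $u':=N_{n\Delta}$ and $B:=B_n$. Then at every site $x$,
\begin{equation}\label{eq:dichotomy}
u'(x)\leq u(x)+B(x)\qquad\text{or}\qquad\zeta[u'](x)+B(x)\geq K.
\end{equation}
\end{lemma}

Equivalently, $u'-u\leq B+(\zeta[u]+I[u']-I[u]-K)^+$. This is the linear bound in terms of the input that was announced in Section~\ref{sec:motivation}.

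To control the fluctuations of the stacks, let $W_{x,z}(n):=\#\{k\leq n:\xi_{x,k}=z\}-np(z)$ and
\[
Z_s(x):=\sup_{n\geq0}\Bigl(\frac1s\sum_{z\in\Sigma}|W_{x,z}(n)|-\frac n{s^2}\Bigr)\geq0,\qquad s\geq1.
\]
The next lemma passes a bound from a ball to a smaller one without loss in the constant. It is deterministic.

\begin{lemma}[Growth lemma]\label{lem:growth}
Let $\rho\geq1$ and $A:=8\cdot4^{D+2}\rho$. There is $K=K(p,\rho)\in\N$ with the following property. Let $r\geq R$, $s:=4r$ and $Q:=Q(y,s)$. Suppose that $\zeta,u,u',B:\Z^d\to\N_0$ satisfy $\zeta[u']\geq0$ and \eqref{eq:dichotomy} at every site, and that
\[
(\zeta+Z_s+B)(Q)\leq\rho s^D,\qquad u(Q)\leq s^{D+2},\qquad u'(Q)\leq As^{D+2}.
\]
Then $u'(Q(y,r))\leq Ar^{D+2}$.
\end{lemma}

Now fix $\zeta\in\Omega$ and $\rho,T\in\N$. Take $K$ from Lemma~\ref{lem:growth}, so that $(0,T]$ consists of $m:=T/\Delta$ bins. Let $\cS_{\rho,T}$ be the set of $\zeta$-subsolutions on $[0,T]$ with
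\[
\limsup_{s\to\infty}s^{-D-2}N_T(Q(0,s))<\rho.
\]

\begin{definition}[Calm sites]
A ball $Q(y,s)$ is \emph{good} if $(\zeta+Z_s+B_n)(Q(y,s))\leq\rho s^D$ for all $n\leq m$. Given $\Lambda\geq1$, let $F(x,s)$ be the event that $Q(y,s)$ is not good for some $y\in Q(x,\Lambda s)$. The site $x$ is \emph{$r$-calm} if $F(x,s)$ occurs for no $s\in\cR$ with $s\geq r$.
\end{definition}

\begin{proposition}[A priori bound]\label{prop:apriori}
There are $\Lambda\geq1$ and $M_*\in\cR$, depending only on $p,G,\rho,T$, such that the following holds. If $r\in\cR$, $r\geq R$, and $x$ is $r$-calm, then every $N\in\cS_{\rho,T}$ satisfies
\begin{equation}\label{eq:apriori}
N_T(Q(x,s))\leq s^{D+2}\qquad\text{for all }s\in\cR,\ s\geq M_*r.
\end{equation}
In particular, $\zeta(x)+I[N_T](x)\leq K_r:=\rho r^D+(M_*r)^{D+2}$.
\end{proposition}

From now on $\Lambda$ has this value. Two features of the proposition matter. It holds for all subsolutions simultaneously, and its hypothesis involves only $\zeta$ and the noise.

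\section{Existence and uniqueness}\label{sec:uniqueness}
Call two sites adjacent if $\|x-y\|\leq R$; paths and clusters refer to this relation. For $b:\Z^d\to[0,\infty]$ and a time interval $J$, let
\[
O(b,J):=\{x:\cN_x(J\times(0,b(x)])>0\}.
\]

\begin{definition}[Separating bound]
The function $b$ \emph{separates on $(0,T]$} if there is $\delta>0$ such that all clusters of $O(b,J)$ are finite for every interval $J\subset(0,T]$ of length at most $\delta$. A counting family is \emph{$b$-bounded} on $(0,T]$ if every jump of $N(x)$ in $(0,T]$ occurs at a point of $\cN_x$ with mark at most $b(x)$.
\end{definition}

\begin{lemma}[Islands]\label{lem:islands}
Let $b$ separate on $(0,T]$. For every finite $\Gamma\subset\Z^d$ there is a finite $\Gamma^*\supset\Gamma$ with the following property. Let $N,N'$ be $b$-bounded on $(0,T]$ and satisfy \eqref{eq:solution} at the sites of $\Gamma^*$, for initial conditions that agree on $\Gamma^*$. Then $N=N'$ on $[0,T]\times\Gamma$.
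\end{lemma}

\begin{proposition}[Separation]\label{prop:separation}
Suppose that the triples $(\zeta(x),\cN_x,\xi_x)$, $x\in\Z^d$, are i.i.d.\ and that $\E\zeta(0)<\infty$. There is $\rho_0\in\N$ such that, for all integers $\rho\geq\rho_0$ and $T\geq1$:\\
(i) almost surely, every site is $r$-calm for some $r$;\\
(ii) there is a deterministic $r\in\cR$, $r\geq R$, such that the function
\begin{equation}\label{eq:b}
b(x):=\begin{cases}G(K_r),&x\text{ is $r$-calm},\\ \infty,&\text{otherwise},\end{cases}
\end{equation}
almost surely separates on $(0,T]$.
\end{proposition}

By Proposition~\ref{prop:apriori}, every $N\in\cS_{\rho,T}$ is $b$-bounded for this $b$. This leads to our main result.

\begin{theorem}[Existence and uniqueness]\label{thm:main}
Let $\zeta$ be an i.i.d.\ configuration with $\E\zeta(0)<\infty$, independent of the noise. Almost surely, the following holds for every $\eta\in\Omega$ with $\eta\leq\zeta$. There is exactly one tempered solution $N$ with initial condition $\eta$. Moreover, $N^{\eta_k}$ converges locally to $N$ whenever finite configurations $\eta_k\leq\zeta$ converge pointwise to $\eta$.
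\end{theorem}

A constant $\zeta$ is allowed, so the theorem covers all bounded configurations. The configuration at a later time need not lie below an i.i.d.\ field, and we need a larger state space for the Markov property.

\begin{theorem}[Markov property]\label{thm:markov}
There is a Borel set $\cX\subset\Omega$ with the following properties.\\
(i) It contains all bounded configurations and has full measure under every i.i.d.\ law of finite mean. If $\eta'\leq\eta\in\cX$, then $\eta'\in\cX$.\\
(ii) For $\eta\in\cX$, the finite solutions started from $\eta1_{Q(0,k)}$ a.s.\ converge locally to a solution $N$.\\
(iii) The process $\eta_t=\eta[N_t]$ satisfies $\P(\eta_t\in\cX)=1$ for all $t$, and it is a time-homogeneous Markov process on $\cX$.\\
(iv) For bounded local $f$, the process $f(\eta_t)-\int_0^t\cL f(\eta_s)\,\d s$ is a local martingale.
\end{theorem}

We write $U_tf(\eta):=\E f(\eta_t)$ for its semigroup. The next example shows that boundedness of the initial condition cannot be replaced by a growth condition. It also shows that, under Assumption~\ref{ass}, it cannot be replaced by a condition on the density.

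\begin{example}[Information from infinity]\label{ex:nonunique}
Let $a_n\geq4$, $n\geq1$, be even integers that tend to infinity, as slowly as we like. Choose a nondecreasing $\gamma$ with $\gamma(k)=0$ for $k\leq3$ and $\sum_n1/\gamma(a_n)<\infty$.

(i) Let $d=2$, $p(e_2)=p(e_1+e_2)=1/2$, and
\[
g_x(\eta):=\gamma(\eta(x))\,1\{\eta(x)\text{ is even and }\eta(x-e_1)\text{ is odd}\}.
\]
Put $a_n$ particles at $-ne_1$ and none elsewhere. If $a_n=o(n)$, this configuration has density zero. Clearly $N\equiv0$ is a solution. To find another, set $\tau^k_k:=0$, and for $n<k$ let $\tau^k_n$ be the time of the first point of $\cN_{-ne_1}$ after $\tau^k_{n+1}$ with mark at most $\gamma(a_n)$. Then $\tau_n^k$ is nondecreasing in $k$, has mean at most $\sum_j1/\gamma(a_j)$, and takes values in a locally finite set. So it is eventually equal to some $\tau_n<\infty$. Let each site $-ne_1$ jump exactly once, at time $\tau_n$. The sites on the axis receive nothing, and the other sites never hold more than two particles. Hence this is a second solution, and it is tempered.

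(ii) The same happens for the zero-range process with $d=1$, $p(1)=1$, $g(k)=\gamma(k)1\{k\text{ odd}\}$ and $\eta(-n)=a_n$. With $\gamma(a_n+1)$ in place of $\gamma(a_n)$, the times $\tau_n$ describe a single particle that comes in from $-\infty$.
\end{example}

\section{Invariant measures}\label{sec:invariant}
Consider the zero-range process with $g(k)>0$ for $k\geq1$. For $\lambda>0$, let $\nu_\lambda$ be the i.i.d.\ law with marginal
\[
\nu_\lambda(\eta(0)=k)\propto\frac{\lambda^k}{g(1)\cdots g(k)},\qquad k\in\N_0,
\]
whenever these weights are summable.

\begin{theorem}[Stationarity]\label{thm:invariant}
If $\nu_\lambda$ exists and has finite mean, then it is invariant for the process of Theorem~\ref{thm:markov}.
\end{theorem}

\section{Moment bounds and speed of propagation}\label{sec:moments}
For bounded initial conditions our estimates become quantitative, on every time interval.

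\begin{theorem}[Tail bounds and Kolmogorov equations]\label{thm:speed}
Let $\kappa,T\in\N$ and let $\Gamma\subset\Z^d$ be finite. There are $C,c>0$ such that the following holds for all $\eta,\eta'\leq\kappa$.\\
(i) $\P(N_T(x)>n)\leq C\exp\{-cn^{D/(D+2)}\}$ for all $x\in\Z^d$ and $n\in\N$.\\
(ii) If $\eta=\eta'$ on $Q(0,\ell)$ and both processes use the same noise, then
\[
\P(\eta_t\neq\eta'_t\text{ on $\Gamma$ for some }t\leq T)\leq C\exp\{-c\ell^{1/4}\}.
\]
(iii) For every bounded local $f$ and all $t\geq0$,
\[
U_tf(\eta)-f(\eta)=\int_0^tU_s\cL f(\eta)\,\d s=\int_0^t\cL U_sf(\eta)\,\d s,
\]
where the integrals and the series defining $\cL U_sf(\eta)$ converge absolutely.
\end{theorem}

We have not tried to optimize the exponents.

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:monotone}]
The inequality can only be broken by a jump of $N$, so if it fails, it fails for a first time $t>t_0$, at some site $x$. Then $N_{t-}\leq N'_{t-}$ with equality at $x$, and $N(x)$ jumps at $t$ while $N'(x)$ does not. The first two facts give $\zeta[N_{t-}](x)\leq\zeta[N'_{t-}](x)$. As $G$ is nondecreasing, the point of $\cN_x$ provided by \eqref{eq:sub} makes $N'(x)$ jump too. This is a contradiction.
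\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bin}]
Call a jump of $N(x)$ slow if its mark is at most $G(K)$, and fast otherwise. The bin contains at most $B(x)$ slow jumps. If it contains no fast jump, the first alternative holds. Otherwise, let $t$ be the time of the last fast jump in the bin. By \eqref{eq:sub} we have $\zeta[N_{t-}](x)>K$, and hence $\zeta[N_t](x)\geq K$. At most $B(x)$ further departures occur in the bin, so $\zeta[u'](x)\geq K-B(x)$.
\end{proof}

For the proof of Lemma~\ref{lem:growth} we need test functions. Write
\[
Pf(x):=\sum_zp(z)f(x+z),\qquad|\nabla f|(x):=\max_{z\in\Sigma}|f(x+z)-f(x)|.
\]
In the next two proofs, $C$ denotes constants that depend only on $p$.

\begin{lemma}[Test functions]\label{lem:test}
Let $y\in\Z^d$ and $r\geq R$.\\
(i) There is $\chi:\Z^d\to[0,1]$, equal to $1$ on $Q(y,r)$ and to $0$ outside $Q(y,2r)$, with $|\nabla\chi|\leq C/r$ and $|P\chi-\chi|\leq C/r^2$.\\
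(ii) For every $\varepsilon>0$ there is $\alpha=\alpha(p,\varepsilon)>0$ with the following property. If $S\subset Q(y,r)$ and $|S|\leq\alpha r^D$, then there is $\psi:\Z^d\to[0,r^2]$, equal to $0$ outside $Q(y,2r)$, with
\[
|\nabla\psi|\leq\varepsilon r\qquad\text{and}\qquad\psi-P\psi\geq1_S-\varepsilon1_{Q(y,4r)}.
\]
\end{lemma}

Since $r\geq R$, the functions $|\nabla\chi|$, $P\chi-\chi$, $|\nabla\psi|$ and $P\psi-\psi$ vanish outside $Q(y,3r)$.

\begin{proof}[Proof of Lemma~\ref{lem:test}]
\emph{Step 1 (the cutoff).} Let $\Theta_rx:=x/r$ if $v=0$, and $\Theta_rx:=x_\parallel/r^2+x_\perp/r$ otherwise. Then $\|\Theta_rx\|=\|x\|/r$, $|\Theta_rv|=|v|/r^2$, and $|\Theta_rz|\leq C/r$ for $z\in\Sigma$. Fix a smooth $\chi_0:\R^d\to[0,1]$ that equals $1$ on $\{\|x\|\leq1\}$ and $0$ outside $\{\|x\|\leq2\}$. By Taylor's formula, $\chi(x):=\chi_0(\Theta_r(x-y))$ satisfies (i).

\emph{Step 2 (heat kernel bounds).} Let $X_t:=\sum_{z\in\Sigma}z\,\Pi_z(t)$, where the $\Pi_z$ are independent Poisson processes with rates $p(z)$. Put $p_t(x):=\P(X_t=x)$ and $P_tf(x):=\E f(x+X_t)$, so that $\frac{\d}{\d t}P_tf=P_t(Pf-f)$ for bounded $f$. A Poisson variable $\Pi$ of mean $\mu$ satisfies
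\[
\sup_k\P(\Pi=k)\leq C\mu^{-1/2},\qquad\sum_k|\P(\Pi=k)-\P(\Pi=k-1)|=\E|\Pi/\mu-1|\leq\mu^{-1/2}.
\]
Condition on all the $\Pi_z$ except $d$ of them with linearly independent $z$, respectively except one. This gives, for all $t>0$,
\begin{equation}\label{eq:heat}
\sup_xp_t(x)\leq Ct^{-d/2},\qquad|\nabla P_tf|\leq Ct^{-1/2}\sup|f|.
\end{equation}
We claim that
\begin{equation}\label{eq:heat2}
\sup_x\int_\tau^{2\tau}p_t(x)\,\d t\leq C\tau^{1-D/2},\qquad\tau>0.
\end{equation}
For $v=0$ this follows from \eqref{eq:heat}. Let $v\neq0$. If $X_t=x$, then one of the independent variables $X_{t/2}$ and $X_t-X_{t/2}$ deviates from its mean by at least $|x-tv|/2$. Chebyshev's inequality for that variable and \eqref{eq:heat} for the other give
\[
p_t(x)\leq C\tau^{-d/2}\min\{1,\tau|x-tv|^{-2}\},\qquad\tau\leq t\leq2\tau.
\]
The integral of the minimum over $t\in\R$ is at most $C\tau^{1/2}$. Since $D=d+1$, this proves \eqref{eq:heat2}.

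\emph{Step 3 (the resolvent of $S$).} Let $\varphi:=\int_0^\infty e^{-t/r^2}P_t1_S\,\d t$. Then
\[
0\leq\varphi\leq r^2,\qquad\varphi-P\varphi=1_S-\varphi/r^2,\qquad|\varphi-P\varphi|\leq1.
\]
Let $\beta\in(0,1)$ and $\tau:=\beta r^2$. By \eqref{eq:heat2} and the semigroup property, $\int_{j\tau}^{(j+1)\tau}P_t1_S\,\d t\leq C|S|\tau^{1-D/2}$ for every $j\geq1$. Therefore
\[
\varphi\leq\tau+C|S|\tau^{1-D/2}\sum_{j\geq1}e^{-j\beta}\leq\bigl(\beta+C\alpha\beta^{-D/2}\bigr)r^2\leq2\beta r^2,
\]
provided that $\alpha$ is small enough in terms of $\beta$. Applying \eqref{eq:heat} to the identity $\varphi=P_\tau\varphi+\int_0^\tau P_t(\varphi-P\varphi)\,\d t$, we get $|\nabla\varphi|\leq C\tau^{1/2}=C\beta^{1/2}r$.

\emph{Step 4 (localization).} Put $\psi:=\chi\varphi$. Then $|\nabla\psi|\leq C\beta^{1/2}r$. Furthermore,
\[
\psi-P\psi=\chi\,(\varphi-P\varphi)+\varphi\,(\chi-P\chi)-\sum_zp(z)\bigl(\chi(\cdot+z)-\chi\bigr)\bigl(\varphi(\cdot+z)-\varphi\bigr).
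\]
As $\chi=1$ on $S$, the right-hand side is at least $1_S-C\beta^{1/2}$. It vanishes outside $Q(y,3r)$. Choosing $\beta$ with $C\beta^{1/2}\leq\varepsilon$ proves (ii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
\emph{Step 1 (summation by parts).} For finitely supported $f$,
\begin{align*}
\langle f,\zeta[u']-\zeta\rangle&=\sum_x\sum_{k\leq u'(x)}\bigl(f(x+\xi_{x,k})-f(x)\bigr)\\
&=\langle Pf-f,u'\rangle+\sum_x\sum_{z\in\Sigma}\bigl(f(x+z)-f(x)\bigr)W_{x,z}(u'(x)).
\end{align*}
By the definition of $Z_s$, we have $\sum_z|W_{x,z}(u'(x))|\leq u'(x)/s+sZ_s(x)$. The sum of this over $Q$ is at most $(A+\rho)s^{D+1}\leq2As^{D+1}$. Hence, if $|\nabla f|$ vanishes outside $Q$,
\begin{equation}\label{eq:parts}
\langle f,\zeta[u']\rangle\leq\langle f,\zeta\rangle+\langle Pf-f,u'\rangle+2As^{D+1}\sup|\nabla f|.
\end{equation}

\emph{Step 2 (few sites make fast jumps).} Let $S:=\{x\in Q(y,r):u'(x)>u(x)+B(x)\}$. By \eqref{eq:dichotomy}, by $\zeta[u']\geq0$, and by \eqref{eq:parts} with $f=\chi$,
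\[
K|S|\leq\langle\chi,\zeta[u']\rangle+B(Q)\leq\rho s^D+Cr^{-2}As^{D+2}+Cr^{-1}As^{D+1}\leq CAr^D.
\]
Let $\varepsilon:=4^{-D-3}$, and choose $K\geq CA/\alpha(p,\varepsilon)$ with this last constant $C$. Then $|S|\leq\alpha r^D$.

\emph{Step 3 (contraction).} We apply \eqref{eq:parts} to the function $\psi$ of Lemma~\ref{lem:test}(ii). The left-hand side is nonnegative, so
\[
u'(S)\leq r^2\zeta(Q)+\varepsilon u'(Q)+2\varepsilon rAs^{D+1}\leq(\rho+2\varepsilon A)s^{D+2}.
\]
The sites of $Q(y,r)\setminus S$ contribute at most $u(Q)+B(Q)\leq2\rho s^{D+2}$. Altogether,
\[
u'(Q(y,r))\leq(3\rho+2\varepsilon A)\,4^{D+2}r^{D+2}=\bigl(\tfrac38+\tfrac12\bigr)Ar^{D+2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:apriori}]
Choose $M\in\cR$, $M\geq4$, with $C_1A\leq M^2$. Define $\Lambda_m:=1$ and $\Lambda_{n-1}:=M(\Lambda_n+1)$, and put $\Lambda:=\Lambda_0$ and $M_*:=M^m$. We show by induction over $n=0,\dots,m$ that
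\begin{equation}\label{eq:induction}
N_{n\Delta}(Q(y,s))\leq s^{D+2}\qquad\text{for all }s\in\cR,\ s\geq M^nr,\ y\in Q(x,\Lambda_ns).
\end{equation}
For $n=0$ the left-hand side is zero. Assume \eqref{eq:induction} for $n-1$.

\emph{Step 1 (descent from large scales).} Fix $s\in\cR$ with $s\geq M^{n-1}r$, and $y\in Q(x,\Lambda_{n-1}s)$. For every $j\geq0$ the ball $Q(y,4^js)$ is good, because $x$ is $r$-calm, and the induction hypothesis applies to it. For large $j$ it is contained in $Q(0,2\cdot4^js)$. Since $N\in\cS_{\rho,T}$ and $2^{D+2}\rho\leq A$, the bound
\[
N_{n\Delta}(Q(y,4^js))\leq A(4^js)^{D+2}
\]
therefore holds for all large $j$. By Lemmas~\ref{lem:bin} and~\ref{lem:growth}, it passes from $j+1$ to $j$. So it holds for $j=0$.

\emph{Step 2 (removing the factor $A$).} Let $s'\in\cR$ with $s'\geq M^nr$, let $y'\in Q(x,\Lambda_ns')$, and put $s:=s'/M$. By \eqref{eq:cover}, the ball $Q(y',s')$ is covered by at most $C_1M^D$ balls of radius $s$ whose centers lie in $Q(x,(\Lambda_n+1)s')=Q(x,\Lambda_{n-1}s)$. Step 1 gives
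\[
N_{n\Delta}(Q(y',s'))\leq C_1M^DAs^{D+2}=C_1AM^{-2}(s')^{D+2}\leq(s')^{D+2}.
\]
This completes the induction, and \eqref{eq:apriori} is the case $n=m$, $y=x$. Finally, $\zeta(x)\leq\rho r^D$ because $Q(x,r)$ is good, and $I[N_T](x)\leq N_T(Q(x,R))\leq(M_*r)^{D+2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:islands}]
Split $(0,T]$ into consecutive left-open intervals $J_1,\dots,J_k$ of length at most $\delta$. Put $\Gamma_k:=\Gamma$. Given $\Gamma_j$, let $\mathcal C_j$ be the union of the clusters of $O(b,J_j)$ that meet $\Gamma_j$, and let $\Gamma_{j-1}$ be the set of sites within distance $R$ of $\Gamma_j\cup\mathcal C_j$. All these sets are finite. Put $\Gamma^*:=\Gamma_0$.

We show by induction that $N=N'$ on $\Gamma_j$ up to the end of $J_j$. Assume this for $j-1$; for $j=1$ it just says $N_0=N'_0$. During $J_j$, neither family jumps outside $O(b,J_j)$. So a site that lies in $\Gamma_j$, or within distance $R$ of $\mathcal C_j$, either belongs to $\mathcal C_j$ or does not jump. Suppose that $N$ and $N'$ differ on $\mathcal C_j$ for a first time $t\in J_j$. Then $N_{t-}=N'_{t-}$ at all sites within distance $R$ of $\mathcal C_j$. The rates in \eqref{eq:solution} thus agree on $\mathcal C_j$, and so do the jumps at time $t$. This contradiction completes the induction.
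\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:separation}]
\emph{Step 1 (bad balls are rare).} Let $\sigma:=|\Sigma|$ and $\vartheta:=8/(\sigma s)$. By Hoeffding's lemma, $\exp\{\pm\vartheta W_{x,z}(n)-\vartheta^2n/8\}$ is a supermartingale in $n$. If $Z_s(x)>t$, then one of these $2\sigma$ supermartingales exceeds $\exp\{8t/\sigma^2\}$. The maximal inequality gives
\[
\P(Z_s(x)>t)\leq2\sigma\exp\{-8t/\sigma^2\}.
\]
Hence $Z_s(x)$ and $B_n(x)$ have an exponential moment that is bounded in terms of $p$ alone. Let $k_s:=|Q(0,2s)|$, which is comparable to $s^D$. By the exponential Chebyshev inequality, there is $C=C(p)$ such that each of $Z_s(Q(0,2s))$ and $B_n(Q(0,2s))$ exceeds $Ck_s$ with probability at most $e^{-k_s}$. For $\zeta$, truncation at $k_s$ and Chebyshev's inequality give
\[
\P\bigl(\zeta(Q(0,2s))>(\E\zeta(0)+1)k_s\bigr)\leq k_s\P(\zeta(0)>k_s)+k_s^{-1}\E\bigl[\zeta(0)^2;\zeta(0)\leq k_s\bigr].
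\]
As $k_s$ grows geometrically along $\cR$, the sum of the right-hand side over $s\in\cR$ is at most a constant times $\E\zeta(0)$. Choose $\rho_0$ with $\rho_0s^D\geq(2C+\E\zeta(0)+1)k_s$ for all $s\geq1$, and let $\rho\geq\rho_0$. Then
\[
q(s):=\P\Bigl(\max_{n\leq m}(\zeta+Z_s+B_n)(Q(0,2s))>\rho s^D\Bigr)
\]
is summable over $\cR$. If $\zeta$ is constant, then $q(s)\leq(m+1)e^{-k_s}$.

For $s\in\cR$ write $\ell(s):=(\Lambda+1)s$. Let $E(s)$ be the event that $F(x,s')$ occurs for some $x\in Q(0,48\ell(s))$ and some $s'\in\cR$ with $s'>s$. The balls of radius $s'$ involved here have their centers in $Q(0,49\ell(s'))$. By \eqref{eq:cover}, each of them lies in one of at most $C_1(49(\Lambda+1))^D$ fixed balls of radius $2s'$. Thus
\begin{equation}\label{eq:w}
w(s):=\P(E(s))\leq C_1(49(\Lambda+1))^D\sum_{s'\in\cR,\ s'>s}q(s')\longrightarrow0,\qquad s\to\infty.
\end{equation}
The origin is $4s$-calm outside $E(s)$. By translation invariance, this proves (i).

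\emph{Step 2 (a recursion for crossing probabilities).} Let $r\in\cR$ with $r\geq4R$, and let $J$ be a time interval. Both will be chosen in Step 3. Call the sites of $O(b,J)$ \emph{open}, with $b$ as in \eqref{eq:b}. For $s\in\cR$ with $s\geq r/4$, call $x$ \emph{$s$-open} if $\cN_x(J\times(0,G(K_r)])>0$, or if $F(x,s')$ occurs for some $s'\in\cR$ with $r\leq s'\leq s$.

Write $\ell=\ell(s)$, and note that $\ell\geq R$. Let $H(x,s)$ be the event that a path of $s$-open sites starts in $Q(x,\ell)$ and leaves $Q(x,2\ell)$. Such a path can be stopped inside $Q(x,3\ell)$. Whether $y$ is $s$-open depends only on the triples in $Q(y,\ell)$. Hence $H(x,s)$ depends only on the triples in $Q(x,4\ell)$. Put $\pi(s):=\P(H(0,s))$.

Suppose that $H(0,16s)$ occurs and $E(s)$ does not. Then there is a path of $s$-open sites in $Q(0,48\ell)$ whose endpoints are more than $16\ell$ apart. Fix a covering of $Q(0,48\ell)$ by at most $48^DC_1$ balls of radius $\ell$. The endpoints lie in two of these balls, with centers $y,y'$ such that $\|y-y'\|>14\ell$. Both $H(y,s)$ and $H(y',s)$ occur, and these two events are independent. With $C_2:=(48^DC_1)^2\geq1$, we obtain
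\begin{equation}\label{eq:recursion}
\pi(16s)\leq C_2\pi(s)^2+w(s).
\end{equation}

\emph{Step 3 (choice of $r$ and $J$).} Put $s_j:=16^jr/4$, $\ell_j:=\ell(s_j)$ and $a_j:=C_2\pi(s_j)$. The function $w$ does not depend on $r$ or $J$. By \eqref{eq:w}, we can choose $r$ so large that $C_2w(s_j)\leq1/16$ for all $j\geq0$. A site is $s_0$-open only through a point of its Poisson measure, so
\[
\pi(s_0)\leq|Q(0,3\ell_0)|\,G(K_r)\,|J|.
\]
Choose $\delta>0$ such that $a_0\leq1/4$ whenever $|J|\leq2\delta$. By \eqref{eq:recursion} we have $a_{j+1}\leq a_j^2+C_2w(s_j)$. It follows that $a_j\leq1/4$ for all $j$. Then $a_{j+1}\leq a_j/4+C_2w(s_j)$, so $a_j\to0$.

Outside $E(s_j)$, every open site of $Q(0,3\ell_j)$ is $s_j$-open. Consequently,
\begin{equation}\label{eq:crossing}
\P\bigl(\text{an open path starts in $Q(0,\ell_j)$ and leaves $Q(0,2\ell_j)$}\bigr)\leq\pi(s_j)+w(s_j)\longrightarrow0.
\end{equation}
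So $O(b,J)$ a.s.\ has no infinite cluster. There are finitely many intervals of length $2\delta$ such that each subinterval of $(0,T]$ of length at most $\delta$ lies in one of them. This proves (ii).

For later use, suppose that $\zeta$ is constant. Then $w(s)$ decays exponentially in $s^D$, and we can choose $r$ so large that $C_2w(s_j)\leq\frac142^{-2^{j+1}}$ for all $j\geq0$. By induction $a_j\leq\frac122^{-2^j}$, and the probability in \eqref{eq:crossing} is at most $2^{-2^j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We work on the almost sure event on which the conclusions of Proposition~\ref{prop:separation} hold for all integers $\rho\geq\rho_0$ and $T\geq1$. Let $\eta\leq\zeta$, and let finite configurations $\eta_k\leq\zeta$ converge pointwise to $\eta$. The finite solutions $N^{\eta_k}$ belong to $\cS_{\rho_0,T}$, so they are $b$-bounded for one and the same separating $b$. For every finite $\Gamma$, the $\eta_k$ eventually agree on $\Gamma^*$. By Lemma~\ref{lem:islands}, $N^{\eta_k}$ converges locally to a counting family $N$. Condition \eqref{eq:solution} at $x$ involves only $Q(x,R)$, so $N$ is a solution with initial condition $\eta$. The origin is $r$-calm for some $r$, and \eqref{eq:apriori} with $x=0$ passes to the limit. Hence $N$ is tempered.

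Let $N'$ be another tempered solution with initial condition $\eta$, and let $T\in\N$. For $\rho$ large enough, both $N$ and $N'$ belong to $\cS_{\rho,T}$. They are then $b$-bounded for the separating function that belongs to this $\rho$. By Lemma~\ref{lem:islands}, they agree on $[0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:markov}]
\emph{Step 1 (the state space).} By Lemma~\ref{lem:monotone}, the finite $G$-solutions started from $\eta1_{Q(0,k)}$ increase with $k$. Their limit $\oN$, which may be infinite, is nondecreasing in $\eta$. Call the pair formed by $\eta$ and the noise \emph{regular} if, for every $T\in\N$, the function $\oN_T$ is finite and
\[
b_T:=G(\eta+I[\oN_T])
\]
separates on $(0,T]$. This is a Borel condition, since in the definition of separation it suffices to consider intervals with rational endpoints. Let $\cX$ be the set of $\eta$ for which the pair is a.s.\ regular. It is Borel by Fubini's theorem. It is closed under decreasing $\eta$, because a function below a separating function separates.

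Let $\eta=\zeta$ be i.i.d.\ with finite mean. The finite $G$-solutions above belong to $\cS_{\rho_0,T}$. By Propositions~\ref{prop:apriori} and~\ref{prop:separation}, $\oN_T$ is a.s.\ finite, and $b_T$ lies below the separating function \eqref{eq:b}. So $\zeta\in\cX$ a.s. This includes constant $\zeta$, and (i) follows.

\emph{Step 2 (convergence).} Let the pair be regular. The $G$-solutions that approximate $\oN$ are $b_T$-bounded, so at a given site they have only finitely many possible paths on $[0,T]$. Being monotone in $k$, they converge locally. Thus $\oN$ is itself a $G$-solution with initial condition $\eta$. By Lemma~\ref{lem:monotone}, we have $N^{\eta'}\leq\oN$ for every finite $\eta'\leq\eta$, and so $N^{\eta'}$ is $b_T$-bounded. Lemma~\ref{lem:islands} now gives (ii). The limit $N$ is a measurable function of $\eta$ and the noise. It is $b_T$-bounded and satisfies $N\leq\oN$.

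\emph{Step 3 (restarting).} Fix $t>0$. Define the shifted noise by moving the time origin of each $\cN_x$ to $t$ and setting $\xi'_{x,j}:=\xi_{x,N_t(x)+j}$. For a finite solution, the shifted noise is a copy of the noise and is independent of $(\eta_s)_{s\leq t}$. Both properties pass to the local limit. Let $I'$ and $\oN'$ denote $I$ and $\oN$ for the shifted noise and the initial condition $\eta_t$.

Let $N''$ be a finite $G$-solution for the shifted noise, started below $\eta_t$. The family that equals $N$ up to time $t$ and $N_t+N''_s$ at time $t+s$ satisfies \eqref{eq:sub} with $\zeta=\eta$ after time $t$. Lemma~\ref{lem:monotone} with $t_0=t$ gives $N_t+N''_s\leq\oN_{t+s}$. Hence $\oN'_s\leq\oN_{t+s}-N_t$, and
\[
\eta_t+I'[\oN'_s]\leq\eta+I[N_t]+I'[\oN_{t+s}-N_t]=\eta+I[\oN_{t+s}].
\]
So $\eta_t$ and the shifted noise a.s.\ form a regular pair. Since they are independent, $\eta_t\in\cX$ a.s.

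Now compare $N_{t+\cdot}-N_t$ with the limit of Step 2 for this new pair. Both are solutions for the shifted noise with initial condition $\eta_t$. For $T\geq t+s$, both are $b_T$-bounded on $(0,s]$, and $b_T$ separates on $(0,s]$ for the shifted noise. By Lemma~\ref{lem:islands}, they coincide. This proves (iii).

\emph{Step 4 (the generator).} Let $\Gamma$ be a finite set such that $f$ and $\cL f$ depend only on the coordinates in $\Gamma$. Stop the process in (iv) when $\eta_t(\Gamma)$ first exceeds $n$. For the finite systems, the stopped processes are martingales, bounded on bounded time intervals uniformly in $k$. Local convergence and bounded convergence carry the martingale property over to the limit. The stopping times tend to infinity with $n$, because $\eta_t\leq\eta+I[N_t]$. This proves (iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:invariant}]
As in \cite[Section 3.2]{brss}, we compare with finite systems that are fed from outside at the equilibrium rate. Let $\eta$ have law $\nu_\lambda$ and be independent of the noise, and let $N$ be the solution of Theorem~\ref{thm:main}. Define $N^k$ by
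\[
N^k_t(x):=\cN_x((0,t]\times(0,\lambda]),\qquad x\notin Q(0,k),
\]
and by \eqref{eq:solution} for $x\in Q(0,k)$. The occupation numbers in $Q(0,k)$ then form a finite open Jackson network, with service rates $g$, routing $p$, and external Poisson arrivals at $x$ of rate $\lambda\sum_{y\notin Q(0,k)}p(x-y)$. The constant $\lambda$ solves its traffic equations, because $\sum_yp(x-y)=1$. By the product form theorem for such networks \cite[Section 2.4]{kelly}, the restriction of $\nu_\lambda$ to $Q(0,k)$ is stationary.

Fix $T\in\N$. Enlarge $G$ so that $G(1)\geq\lambda$; this does not change $N$. Put
\[
\zeta(x):=\eta(x)+\cN_x((0,T]\times(0,\lambda]).
\]
The triples $(\zeta(x),\cN_x,\xi_x)$ are i.i.d.\ and $\E\zeta(0)<\infty$, so Proposition~\ref{prop:separation} applies. For $x\notin Q(0,k)$, we have $\zeta[N^k_{t-}](x)\geq1$ before each jump of $N^k(x)$ in $(0,T]$. Hence $N^k$ is a $\zeta$-subsolution on $[0,T]$. By the law of large numbers, it belongs to $\cS_{\rho_0,T}$. Thus all $N^k$ are $b$-bounded for the function \eqref{eq:b}, and so is $N$, as a local limit of finite solutions.

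For finite $\Gamma$, Lemma~\ref{lem:islands} shows that $N^k=N$ on $[0,T]\times\Gamma$ as soon as $Q(0,k)\supset\Gamma^*$. So $N^k$ converges locally to $N$ on $[0,T]$, and $\eta_t$ has law $\nu_\lambda$ for $t\leq T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:speed}]
Take $\zeta\equiv\kappa$ and $\rho=\rho_0$. The solutions in question are local limits of members of $\cS_{\rho,T}$. So they satisfy \eqref{eq:apriori} and are $b$-bounded for the function \eqref{eq:b}.

(i) By \eqref{eq:w}, a site fails to be $r$-calm with probability at most $C\exp\{-cr^D\}$. If $x$ is $r$-calm, with $r\in\cR$ and $r\geq R$, then $N_T(x)\leq(M_*r)^{D+2}$. For large $n$, take the largest $r\in\cR$ with $(M_*r)^{D+2}\leq n$.

(ii) Apply the construction in the proof of Lemma~\ref{lem:islands} to the set of sites within distance $R$ of $\Gamma$. We use the deterministic $\delta$ from the proof of Proposition~\ref{prop:separation}, so the number $k$ of intervals is deterministic. Let $i$ be so large that $\Gamma_k\subset Q(0,\ell_i)$. Suppose that $\Gamma_j\subset Q(0,\ell_h)$, and that the crossing in \eqref{eq:crossing} does not occur for the interval $J_j$ at scale $\ell_h$. Then $\Gamma_{j-1}\subset Q(0,3\ell_h)\subset Q(0,\ell_{h+1})$. By the last paragraph of the proof of Proposition~\ref{prop:separation},
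\[
\P\bigl(\Gamma^*\not\subset Q(0,\ell_{i+k})\bigr)\leq k\,2^{-2^i}.
\]
Since $\ell_{i+k}=16^{i+k}\ell_0$, the number $2^i$ is a constant multiple of $\ell_{i+k}^{1/4}$. Taking the largest $i$ with $\ell_{i+k}\leq\ell$ proves (ii) for large $\ell$. Small $\ell$ are covered by enlarging $C$.

(iii) Let $T\geq t$ and $\eta_k:=\eta1_{Q(0,k)}$. For the finite solutions, the expected time integral of $g_x$ over $[0,T]$ equals $\E N^{\eta_k}_T(x)$, which is bounded in $k$ by (i). Fatou's lemma gives $\E\int_0^Tg_x(\eta_s)\,\d s<\infty$. The local martingale of Theorem~\ref{thm:markov}(iv) is therefore dominated on $[0,T]$ by an integrable variable. So it is a martingale, which gives the first equality.

With finitely many particles the total jump rate is bounded, and hence
\[
U_tf(\eta_k)-f(\eta_k)=\int_0^t\cL U_sf(\eta_k)\,\d s.
\]
By (ii) with $\kappa+1$ in place of $\kappa$, the term of $\cL U_sf(\eta_k)$ with index $(x,z)$ is at most $CG(\kappa)\sup|f|\exp\{-c\|x\|^{1/4}\}$ in absolute value, uniformly in $k$ and $s\leq T$. Also by (ii), it converges as $k\to\infty$ to the corresponding term of $\cL U_sf(\eta)$. Dominated convergence gives the second equality.
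\end{proof}

\end{document}
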